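\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}

\begin{document}

\title[Distinct prime factors of $nj\pm a^hk$]{A short proof that $nj\pm a^hk$ can have many distinct prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P32; Secondary 11A07, 11B25}
\keywords{distinct prime factors, partial covering, greedy algorithm}

\begin{abstract}
Fix $K\geq2$. We show that there are $x^{1-o(1)}$ integers
$n\in[x,(1+K^{-1})x]$ for which every number $nj\pm a^hk$, with
$2\leq a\leq K$, $1\leq j,k\leq K$ and $0\leq h\leq K\log x$, has
$\gg_K\log\log x$ distinct prime factors. Pan proved this with
$(\log\log\log x)^{1/3-\epsilon}$ prime factors and conjectured it
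with $(\log\log x)^{1-\epsilon}$. Our proof is a short greedy
construction and uses no sieve estimates.
\end{abstract}
\maketitle

\section{Introduction}

Contrary to a conjecture made by de Polignac in 1849, the odd numbers
not of the form $p+2^h$, with $p$ prime, have positive lower density.
This was shown in 1950 by van der Corput \cite{vdC} and by Erd\H os
\cite{Er50}, whose covering congruences give a whole arithmetic
progression of such numbers. Cohen and Selfridge \cite{CS} extended
the construction to $\pm p^\alpha\pm2^h$. Later Tao \cite{Tao} saw
that a partial covering is enough when it is combined with an upper
bound sieve. In this way he found a positive proportion of primes
$n\in[x,(1+K^{-1})x]$ for which $|nj\pm a^hk|$ is composite whenever
\begin{equation}\label{range}
2\leq a\leq K,\qquad 1\leq j,k\leq K,\qquad 0\leq h\leq K\log x.
\end{equation}

For a nonzero integer $n$, write $\omega(n)$ for the number of primes
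dividing $n$. Building on Tao's method, Pan \cite[Theorem 1]{Pan}
proved that for fixed $K\geq2$, small $\epsilon>0$ and large $x$, at
least $x^{1-\epsilon}$ integers $n\in[x,(1+K^{-1})x]$ satisfy
$$
\omega(nj\pm a^hk)\geq(\log\log\log x)^{\frac13-\epsilon}
$$
throughout the range (\ref{range}). He conjectured
\cite[Conjecture 1]{Pan} that the right side can be raised to
$(\log\log x)^{1-\epsilon}$. The following result contains both his
theorem and his conjecture.

\begin{Thm}\label{t1}
Let $K\geq2$ be an integer and put $c=1/(720K^4)$. If $x$ is large
enough in terms of $K$, then there are at least
$x\exp(-(\log x)^{1-c})$ integers $n\in[x,(1+K^{-1})x]$ such that,
throughout the range {\rm(\ref{range})}, the numbers $nj\pm a^hk$ are
nonzero and
$$
\omega(nj\pm a^hk)\geq c\log\log x.
$$
\end{Thm}

Pan fixes his congruences in advance, which requires a delicate
selection of primes. He then applies Selberg's sieve twice, to count
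the uncovered exponents $h$ and to count the integers with few prime
factors in a progression. We instead choose one congruence at a time,
by the pigeonhole principle. So few of the numbers $nj\pm a^hk$ are
then short of prime factors that each can be given primes of its own.

The ingredients have the following sources. Covering a class of
exponents modulo $m$ by a prime factor of $a^m-1$ is the idea of
\cite{Er50}, and we follow \cite{Tao,Pan} in covering only most
exponents at first. The greedy choice of residue classes to arbitrary
moduli is well known (see \cite[Section 1]{FFKPY}), and we run it with
exponential weights in the manner of Erd\H os and Selfridge
\cite{ES73}. Ding, Sun and Zhao \cite{DSZ} recently used a related
partial covering, by random classes attached to primitive prime
factors of $2^m-1$, to study $p+2^a+2^b$. Spending new primes on the
survivors is the usual last step in constructing large gaps between
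primes, as in \cite{Er35}.

Below, $(u,v)$ is the greatest common divisor of $u$ and $v$. The
integer $K$ is fixed, and all asymptotic notation may depend on it.

\section{Proof of Theorem \ref{t1}}

We begin with a weak form of a classical theorem of Bang. A direct
proof, independent of that theorem, is given in the remark at the end.

\begin{Lem}\label{newprime}
For any integers $a,W\geq2$, there are a prime $q\nmid W$ and an
integer $m$ with $1\leq m\leq30\,\omega(W)$ such that $q\mid a^m-1$.
\end{Lem}

\begin{proof}
Bang's theorem \cite{Bang} says that for every $m\geq7$ there is a
prime modulo which $a$ has order exactly $m$. The values
$m=7,\ldots,\omega(W)+7$ give $\omega(W)+1$ distinct primes, and these
cannot all divide $W$.
\end{proof}

Put $y=\log x$ and
$$
\cF=\{(a,j,k,h)\in\mathbb Z^4:\ 2\leq a\leq K,\ 1\leq j,|k|\leq K,\
0\leq h\leq Ky\},
$$
so that $|\cF|\ll y$. For $f=(a,j,k,h)\in\cF$ write $f(n)=nj+a^hk$.
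The next lemma gives a residue class on which most of the $f(n)$ have
many prime factors.

\begin{Lem}\label{greedy}
For every integer $t\geq0$ there are an integer $b_t$ and a positive
multiple $W_t$ of $K!$ such that $\omega(W_t)\leq K+t$,
$W_t\leq K!\,K^{30Kt^2}$ and
$$
S_t:=\sum_{f\in\cF}2^{-\omega((f(b_t),W_t))}\leq(t+1)^{-6c}|\cF|.
$$
\end{Lem}

\begin{proof}
Take $b_0=1$ and $W_0=K!$. Let $t\geq1$, suppose that $b_{t-1}$ and
$W_{t-1}$ have been found, and call the term of $S_{t-1}$ indexed by
$f$ the \emph{weight} of $f$.

There are fewer than $2K^3$ triples $(a,j,k)$, so we may fix one whose
quadruples have total weight at least $S_{t-1}/(2K^3)$. Since
$\omega(W_{t-1})\leq K+t-1\leq Kt$, Lemma \ref{newprime} gives, for
this $a$, a prime $q\nmid W_{t-1}$ and a positive integer $m\leq30Kt$
with $q\mid a^m-1$. By the pigeonhole principle again, for some
$0\leq r<m$ the set
$$
\cG=\{(a,j,k,h):\ 0\leq h\leq Ky,\ h\equiv r\pmod m\}
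$$
has total weight at least $S_{t-1}/(2K^3m)\geq12cS_{t-1}/t$.

Let $W_t=qW_{t-1}$. This has the required size and number of prime
factors, as $q<K^{30Kt}$. Since $j\mid W_{t-1}$, we have $q\nmid j$.
So the Chinese remainder theorem gives $b_t$ with
$$
b_t\equiv b_{t-1}\pmod{W_{t-1}},\qquad b_tj+a^rk\equiv0\pmod q.
$$
For every $f\in\cF$ we now have
$$
(f(b_t),W_t)=(f(b_{t-1}),W_{t-1})\cdot(f(b_t),q).
$$
The last factor equals $q$ when $f\in\cG$, because then
$a^h\equiv a^r\pmod q$. Thus the weights in $\cG$ are halved and no
weight increases. Therefore
$$
S_t\leq\Big(1-\frac{6c}{t}\Big)S_{t-1}
\leq(te^{1/t})^{-6c}|\cF|\leq(t+1)^{-6c}|\cF|,
$$
which completes the induction.
\end{proof}

To prove the theorem, let $x$ be large, and apply Lemma \ref{greedy}
with $t=\lfloor y^{1/3}\rfloor$. Then $S_t\ll y^{1-2c}$. Put
$$
L=\lceil c\log y\rceil,\qquad
\cE=\{f\in\cF:\ \omega((f(b_t),W_t))<L\}.
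$$
Each $f\in\cE$ contributes at least $2^{-c\log y}\geq y^{-0.7c}$ to
$S_t$, so
$$
|\cE|\ll y^{1-1.3c}.
$$
In particular $L|\cE|+\omega(W_t)=o(y/\log y)$. By Chebyshev's bound
\cite[Theorem 7]{HW} there are $\gg y/\log y$ primes up to $y$. Hence
we may assign to each $f\in\cE$ a set of $L$ primes $p\leq y$ not
dividing $W_t$, with no prime used twice. Let $P_f$ be the product of
the primes assigned to $f$. They all exceed $K$, so the Chinese
remainder theorem gives an integer $b$ with
$$
b\equiv b_t\pmod{W_t},\qquad
f(b)\equiv0\pmod{P_f}\quad\text{for all }f\in\cE.
$$

Let $W=W_t\prod_{f\in\cE}P_f$. If $n\equiv b\pmod W$, then every
$f(n)$ is divisible by at least $L$ distinct primes: those of $P_f$ if
$f\in\cE$, and those of $(f(b_t),W_t)$ otherwise. Moreover,
$$
\log W\ll t^2+L|\cE|\log y\ll y^{2/3}+y^{1-1.3c}(\log y)^2=o(y^{1-c}).
$$
At most $|\cF|$ integers $n$ make some $f(n)$ vanish. After these are
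discarded, the class $b\pmod W$ still contains at least
$$
\frac{x}{KW}-1-|\cF|\geq x\exp(-y^{1-c})
$$
integers of $[x,(1+K^{-1})x]$. Since $L\geq c\log\log x$, this proves
Theorem \ref{t1}. \qed

\begin{Rem}
Here is a direct proof of Lemma \ref{newprime}, which leaves
Chebyshev's bound as the only quoted result. It uses the device of
Erd\H os of deleting, for each prime, the term most divisible by it
(cf.\ \cite{ES75}).

Let $s=\omega(W)$, and suppose that for all $m\in(15s,30s]$ every prime
factor of $a^m-1$ divides $W$. For each prime $p\mid W$, delete from
this range one integer $m_p$ for which the power of $p$ in $a^{m_p}-1$
is largest. At least $14s$ integers $m$ remain. For such an $m$, the
full power of $p$ in $a^m-1$ divides
$(a^m-1,a^{m_p}-1)=a^{(m,m_p)}-1$. Also $(m,m_p)<m$, because
$m_p\neq m$ and $m_p<2m$. Hence $a^m-1$ divides
$\prod_{d\mid m,\,d<m}(a^d-1)$. Comparing sizes gives
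$\sum_{d\mid m,\,d<m}d\geq m$, that is,
$\sum_{d\mid m,\,d>1}1/d\geq1$. We sum this over the remaining $m$ and
use $\sum_{d\geq2}d^{-2}<2/3$ to get
$$
14s\leq\sum_{d=2}^{30s}\frac1d\Big(\frac{15s}{d}+1\Big)
<10s+\log(30s)<14s,
$$
a contradiction.
\end{Rem}

\end{document}
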